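# A pebble proof that Halin's ray theorem is a theorem of hyperarithmetic analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barnes, Goh and Shore proved that Halin's infinite ray theorem and four of its variants are theorems of hyperarithmetic analysis. We give a short proof for all five. The usual combinatorial core, a quadratic counting argument followed by Menger's theorem, is replaced by one rule for moving pebbles along rays. The rule applies unchanged to directed rays and to edge-disjoint rays, and it gives the case of double rays immediately. The lower bound is proved by a single transfinite induction.

## 1. Introduction

### The theorem

A *ray* in a graph is an injective sequence $R(0),R(1),\dots$ of vertices in which each $R(t)R(t+1)$ is an edge. In a digraph this edge must point from $R(t)$ to $R(t+1)$. A *double ray* is defined likewise, with $t\in\mathbb Z$. Halin's infinite ray theorem [9] is the following statement.

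> $\mathsf{IRT}$: If a graph has $k$ disjoint rays for every $k$, then it has an infinite sequence of disjoint rays.

As in [1], its eight variants are named by three letters:

- U or D, for undirected or directed graphs;
- V or E, for vertex-disjoint or edge-disjoint;
- S or D, for single or double rays.

Thus $\mathsf{IRT}$ is $\mathsf{IRT}_{\rm UVS}$. We read these as statements of second-order arithmetic about countable graphs.

Write $\mathrm{HYP}(A)$ for the class of sets hyperarithmetic in $A$. A sentence $\mathsf P$ is a *theorem of hyperarithmetic analysis* if it holds in every $\mathrm{HYP}(A)$, and every $\omega$-model of $\mathsf{RCA}_0+\mathsf P$ that contains $A$ includes $\mathrm{HYP}(A)$.

**Theorem** (Barnes, Goh and Shore [1, Theorems 4.1 and 5.1 and their proofs]). *Let $\mathsf P$ be one of $\mathsf{IRT}_{\rm UVS}$, $\mathsf{IRT}_{\rm UES}$, $\mathsf{IRT}_{\rm DVS}$, $\mathsf{IRT}_{\rm DES}$, $\mathsf{IRT}_{\rm UVD}$.*

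1. *$\Sigma^1_1\text{-}\mathsf{AC}_0$ proves $\mathsf P$.*
2. *Every $\omega$-model of $\mathsf{RCA}_0+\mathsf P$ is closed under hyperarithmetic reducibility, and $\mathsf{RCA}_0+\mathsf P$ proves $\mathsf{ACA}_0$. This part holds for all eight variants.*

*Consequently $\mathsf P$ is a theorem of hyperarithmetic analysis.*

### Previous proofs

The simplest earlier proof of Halin's theorem that I know is due to Andreae. It appears in Diestel's textbook [2, Theorem 8.2.5] and is the proof formalized in [1]. It turns $n$ disjoint rays into $n+1$, keeping the old starting vertices, with the help of $n^2+1$ auxiliary disjoint rays. Its steps are:

1. Repeatedly set aside old rays that meet few auxiliary rays, and discard the auxiliary rays they meet.
2. Truncate the remaining old rays, and count to find a free auxiliary ray.
3. Build a finite graph and bound the size of its separators.
4. Apply Menger's theorem.

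The directed version is due to Zuther [14], and its proof by Gut, Krill and Reich [7] follows the same four steps. Hamann and Heuer [8, Theorem 3.1] need only $n+1$ auxiliary rays when all rays lie in one end, again using Menger's theorem.

The double ray version is due to Halin [10]. For it, [1] repeats Andreae's argument with $11n^2+1$ auxiliary double rays. For edge-disjoint rays, [1] constructs a locally finite subgraph, passes to its line graph and translates back, following a remark of Bowler, Carmesin and Pott [3].

### What is new

The contribution is the proof. Lemma 1 replaces all four steps, including Menger's theorem, by one process with one invariant. It needs only $n+1$ auxiliary rays, which is optimal, and assumes nothing about ends. All five variants follow from it with no line graphs, no local finiteness and no reductions between variants.

The process is a form of Gale and Shapley's deferred acceptance [6]. Splicing two path systems by moving the switching points is the idea of Diestel and Thomassen's proof [4] of Pym's linkage theorem, and Fleiner [5] related that theorem to stable matchings. I know of no earlier use of this idea for Halin's theorem. None of these results is used below.

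Three ingredients are retained from the earlier proofs: taking a limit of finite families [2], describing rays by finite data [1], and applying $\mathsf{IRT}$ to forests of trees with unique branches [1]. For the lower bound, [1] treats jumps and limits separately and quotes the trees needed at limits. We define the trees directly, by the classical device of recording running times, and treat jumps and limits in the same step.

### Background

The theory $\Sigma^1_1\text{-}\mathsf{AC}_0$ is $\mathsf{RCA}_0$ together with the scheme
$$\forall k\,\exists Y\,\varphi(k,Y)\ \to\ \exists (Y_k)_k\,\forall k\,\varphi(k,Y_k)$$
for arithmetical $\varphi$. It contains $\mathsf{ACA}_0$: apply the scheme to $0\in Y\leftrightarrow\psi(k)$.

Like [1], we use the following classical facts, none of which concerns graphs.

- $\mathrm{HYP}(A)$ satisfies $\Sigma^1_1\text{-}\mathsf{AC}_0$ for every $A$ (Kreisel [11]; see [13, §VIII.4]). This gives the last sentence of the Theorem from parts 1 and 2.
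- $\mathsf{RCA}_0$ allows primitive recursion, and proves that $\{e<k:\psi(e)\}$ exists for every $k$ and every $\Sigma^0_1$ formula $\psi$ [13, §II.3]. The latter is *bounded $\Sigma^0_1$ comprehension*.
- Over $\mathsf{RCA}_0$, the theory $\mathsf{ACA}_0$ is equivalent to the existence of the Turing jump of every set [13].

In [1], rays and families of rays come equipped with their vertex and edge sets. This makes no difference here. In Section 3 those sets exist by $\mathsf{ACA}_0$, and the rays we exhibit in Section 4 compute them.

## 2. The pebble lemma

Fix a graph or digraph, and fix one meaning of "disjoint". The *points* of a ray are its vertices in the vertex-disjoint case and its edges in the edge-disjoint case. Either way a ray is a sequence of distinct points, and rays are disjoint when they share no point. If $v$ is a common vertex of rays $R$ and $S$, then $RvS$ follows $R$ up to $v$ and $S$ from $v$ on.

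**Lemma 1.** *Let $R_1,\dots,R_n$ be disjoint rays, and let $\mathcal S$ be a finite set of disjoint rays, which may meet the $R_i$ in any way. Then there are disjoint rays $R'_1,\dots,R'_n$ such that:*

*(a) each $R'_i$ is either $R_i$ or of the form $R_ivS$ with $S\in\mathcal S$;*

*(b) all but at most $n$ members of $\mathcal S$ are disjoint from every $R_i'$.*

*Proof.* Put pebble $i$ on the first point of $R_i$. It will move only along $R_i$, so two pebbles never share a point. Whenever a ray $S\in\mathcal S$ carries pebbles, call the one furthest along $S$ the *leader* of $S$. Repeat the following step forever.

> The leaders stay where they are. Every other pebble advances one point along its own ray $R_i$.

Since the current leader of $S$ does not move, we have:

> $(*)$ Once a pebble has visited a point $x$ of $S\in\mathcal S$, there is at every later time a pebble on $S$ at or beyond $x$.

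Each pebble is on at most one member of $\mathcal S$ at a time. So by $(*)$, at most $n$ members of $\mathcal S$ are ever visited.

Let $P_i$ be the set of points that pebble $i$ visits.

- If pebble $i$ moves infinitely often, put $R_i'=R_i$ and $T_i=\emptyset$.
- Otherwise it comes to rest at a point $x_i$, as the permanent leader of some $S_i\in\mathcal S$. Let $T_i$ be the tail of $S_i$ with first point $x_i$, and let $v$ be the first vertex of $R_i$ that lies on $T_i$. Put $R_i'=R_ivS_i$. This is a ray by the choice of $v$.

In both cases every point of $R_i'$ lies in $P_i\cup T_i$, where we regard $T_i$ as a set of points.

The $P_i$ are disjoint because the $R_i$ are. The $T_i$ are disjoint because different permanent leaders lead different members of $\mathcal S$. No pebble ever visits a point of $T_i$ beyond $x_i$, since otherwise, by $(*)$, pebble $i$ would not be the permanent leader. As $x_i\in P_i$, it follows that $T_i$ misses $P_j$ for $j\ne i$.

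So the sets $P_i\cup T_i$ are pairwise disjoint. They also miss every unvisited member of $\mathcal S$, which gives (b). ∎

This proof works in $\mathsf{ACA}_0$. One step of the process is an arithmetically defined map on $n$-tuples of numbers, so the whole run exists by primitive recursion. The $P_i$, $T_i$ and $R_i'$ are arithmetical in the run and the given rays, uniformly in $i$.

## 3. The upper bound

Fix one of the five variants and work in $\Sigma^1_1\text{-}\mathsf{AC}_0$. Suppose $G$ has $k$ disjoint (double) rays for every $k$. Choose a sequence $(\mathcal S_k)_k$ in which $\mathcal S_k$ consists of $k$ disjoint (double) rays. This is the only use of choice, and the rest of the section takes place in $\mathsf{ACA}_0$.

The *halves* of an undirected double ray $D$ are the rays $D(0),D(1),\dots$ and $D(-1),D(-2),\dots$.

Call a ray *finitely described* if it consists of a finite sequence of vertices followed by a tail of a member of some $\mathcal S_k$, or of a half of such a member. Call a double ray finitely described if both its halves are. A finite family of such objects is coded by a natural number, from which it can be computed uniformly using $(\mathcal S_k)_k$.

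**Lemma 2.** *Let $D_0,\dots,D_{n-1}$ be disjoint, finitely described (double) rays. Then there are disjoint, finitely described (double) rays $D'_0,\dots,D'_n$ with $D_i'(t)=D_i(t)$ whenever $i<n$ and $|t|\le n$.*

*Proof.* Let $F=\{D_i(t): i<n,\ |t|\le n\}$.

*Single rays.* Let $\mathcal S$ consist of one tail of each member of $\mathcal S_{n+1}$, chosen to avoid $F$. Apply Lemma 1 to the $D_i$ and $\mathcal S$ to obtain $D'_0,\dots,D'_{n-1}$. By (b), some member of $\mathcal S$ is disjoint from all of these. Take it as $D'_n$.

*Double rays (undirected and vertex-disjoint).* At most $|F|$ members of $\mathcal S_{|F|+2n+1}$ meet $F$. Take $2n+1$ members that avoid $F$, and let $\mathcal S$ be the set of their halves. Apply Lemma 1 to the $2n$ halves of the $D_i$ and to $\mathcal S$. The two new halves for $D_i$ are disjoint and start at the adjacent vertices $D_i(0)$ and $D_i(-1)$, so they form a double ray $D_i'$. By (b), the $D_i'$ together meet at most $2n$ of the $2n+1$ chosen double rays. Take a remaining one as $D_n'$.

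In both cases each switching vertex $v$ in (a) lies outside $F$, so the values $D_i(t)$ with $|t|\le n$ are unchanged. By (a), all the new (double) rays are finitely described. ∎

**Proof of part 1.** The relation "$c$ and $c'$ code families $(D_i)_{i<n}$ and $(D_i')_{i\le n}$ as in Lemma 2" is arithmetical in $G$ and $(\mathcal S_k)_k$. Hence there is a function sending each $c$ to the least such $c'$, or to $0$ if there is none. Iterate this function, starting from a code for the empty family. By Lemma 2 and arithmetical induction, the $n$th iterate codes a disjoint family $(D^n_i)_{i<n}$, and
$$D_i^{n+1}(t)=D_i^n(t)\qquad(i<n,\ |t|\le n).$$

Let $D_i^\infty(t)$ be the common value of $D_i^n(t)$ for $n>\max(i,|t|)$. Any finitely many of these values occur together at a single stage $n$. So the $D_i^\infty$, for $i\in\mathbb N$, are pairwise disjoint (double) rays. ∎

## 4. The lower bound

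Here $\mathsf P$ is any of the eight variants. A *tree* is a subset of $\mathbb N^{<\mathbb N}$ closed under initial segments, and a *branch* is a function all of whose finite initial segments lie in the tree.

**Lemma 3** ($\mathsf{RCA}_0+\mathsf P$). *Let $(T_n)_n$ be a sequence of trees, each with at most one branch. Suppose that for every $k$ there is a sequence $(g_n)_{n<k}$ with $g_n$ a branch of $T_n$. Then there is an infinite sequence $(n_i,f_i)_i$ such that the $n_i$ are distinct and $f_i$ is a branch of $T_{n_i}$.*

*Proof.* Let $G$ be the disjoint union of the $T_n$, with each string joined to its immediate extensions. The *height* of a string is its length. For the double ray variants, attach to each root a new infinite path, with vertices of heights $-1,-2,\dots$. For the directed variants, direct every edge upwards. The branches $g_n$, together with the new paths if present, give $k$ disjoint (double) rays for every $k$. By $\mathsf P$ there is an infinite sequence $(D_i)_i$ of disjoint (double) rays. Let $D_i$ lie in the component of $T_{n_i}$.

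Every vertex has at most one lower neighbour, so a path that takes one step upwards must continue upwards. In the single ray variants heights are nonnegative, so $D_i$ eventually steps upwards. In the double ray variants, at least one of the two steps along $D_i$ away from $D_i(0)$ goes upwards. Thus we can compute, uniformly in $i$, a tail of $D_i$ that climbs forever. It determines a branch $f_i$ of $T_{n_i}$.

If $n_i=n_j$, then $f_i=f_j$. So $D_i$ and $D_j$ share a tail, and $i=j$. ∎

### The trees

We use the usual description of $\mathrm{HYP}(A)$ by transfinite iteration of the jump (see [12] or [13, §VIII.3]). For an $A$-computable well-order $(L,\prec)$, the *jump hierarchy* $H\subseteq L\times\mathbb N$ is defined by
$$(a,e)\in H\iff\Phi_e^{A\oplus H_{\prec a}}(e)\text{ halts},\qquad\text{where } H_{\prec a}=\{(b,d)\in H:b\prec a\}.$$
A set is in $\mathrm{HYP}(A)$ if it is computable from $A\oplus H$ for some such well-order.

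Fix $A$ and $(L,\prec)$. Identify pairs with natural numbers, and well-order $W=L\times\mathbb N$ lexicographically. Every initial segment $I$ of $W$ is $A$-computable, since it is either $W$ or the set of predecessors of an element.

Define $h_I:\mathbb N\to\mathbb N$ as follows. For $(a,e)\in I\cap H$, let $h_I(a,e)$ be the running time of $\Phi_e^{A\oplus H_{\prec a}}(e)$, which we take to be positive. Elsewhere let $h_I$ be $0$.

For any function $g$, put $g[a]=\{(b,d)\in W: b\prec a,\ g(b,d)>0\}$. Consider the following conditions on $g$.

> $(\dagger_I)$ For all $p\notin I$, $g(p)=0$. For all $(a,e)\in I$ and $s>0$,
> $$g(a,e)=s\iff \Phi_e^{A\oplus g[a]}(e)\text{ halts in exactly } s\text{ steps}.$$

If $(a,e)\in I$ and $g$ agrees with $h_I$ on all earlier elements of $W$, then $g[a]=H_{\prec a}$. So $h_I$ satisfies $(\dagger_I)$, and by induction along $I$ it is the only solution.

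Each instance of $(\dagger_I)$, for one $p$ or one triple $a,e,s$, is decided by a finite computation that reads finitely many values of $g$. Let $T_I$ be the tree of strings $\sigma$ whose values refute no instance with parameters below $|\sigma|$. It is computable uniformly from $A$ and $I$, and its branches are exactly the solutions of $(\dagger_I)$.

Finally, let $I_n$ be the least initial segment of $W$ containing $I\cap\{0,\dots,n-1\}$. The sequence $(I_n)_n$ is $A$-computable, and
$$h_{I_n}(p)=h_I(p)\quad\text{for all numbers }p<n.\tag{1}$$

### Proof of part 2

Let $M$ be an $\omega$-model of $\mathsf{RCA}_0+\mathsf P$ with $A\in M$. We show by transfinite induction on the initial segment $I$ that $h_I\in M$.

If $I$ is empty, then $h_I=0$. If $I$ has a last element $p$, then $h_I$ differs from $h_{I\setminus\{p\}}$ in at most one value.

Otherwise each $I_n$, being empty or having a last element, is a proper initial segment of $I$. So each $h_{I_n}$ is in $M$. The sequence $(T_{I_n})_n$ is $A$-computable and $M$ is closed under finite joins, so Lemma 3 applies in $M$. It gives a sequence $(n_i,h_{I_{n_i}})_i$ in $M$ with the $n_i$ distinct, hence unbounded. By (1), this sequence computes $h_I$. This completes the induction.

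In particular $H=\{p:h_W(p)>0\}$ is in $M$. As the well-order was arbitrary, $\mathrm{HYP}(A)\subseteq M$.

To derive $\mathsf{ACA}_0$, work in $\mathsf{RCA}_0+\mathsf P$ and use the same trees with $L=\{0\}$ and $I=W$. The oracle in $(\dagger_{I_n})$ is now $A\oplus\emptyset$, independently of $g$, so each $T_{I_n}$ has at most one branch. The sets $I_n$ are finite and increasing. Given $k$, bounded $\Sigma^0_1$ comprehension tells us which of the computations indexed by $I_k$ halt. From this we compute the branches of $T_{I_n}$ for all $n<k$.

Take $(n_i,f_i)_i$ from Lemma 3. Then $e\in(A\oplus\emptyset)'$ if and only if $f_i(0,e)>0$, where $i$ is least such that $n_i$ exceeds the code of $(0,e)$. So the jump of every set exists. ∎

This completes the proof of the Theorem.

## 5. Remarks

1. Read as ordinary mathematics, with the coding omitted, Sections 2 and 3 prove Halin's theorem and its four variants for graphs of any cardinality.
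2. Section 3 shows that $\mathsf{ACA}_0$ suffices once the sequence $(\mathcal S_k)_k$ is given. This is [1, Theorem 8.2].
3. The bound $n$ in Lemma 1(b) is sharp. Take the graph consisting of $n$ disjoint rays $R_1,\dots,R_n$, and let $\mathcal S=\{R_1,\dots,R_n\}$.

## References

1. J. S. Barnes, J. L. Goh and R. A. Shore, *Halin's infinite ray theorems: complexity and reverse mathematics*, arXiv:2308.14287 (2023).
2. R. Diestel, *Graph Theory*, 5th ed., Springer, 2017.
3. N. Bowler, J. Carmesin and J. Pott, Edge-disjoint double rays in infinite graphs: a Halin type result, *J. Combin. Theory Ser. B* 111 (2015), 1–16.
4. R. Diestel and C. Thomassen, A Cantor–Bernstein theorem for paths in graphs, *Amer. Math. Monthly* 113 (2006), 161–166.
5. T. Fleiner, A fixed-point approach to stable matchings and some applications, *Math. Oper. Res.* 28 (2003), 103–126.
6. D. Gale and L. S. Shapley, College admissions and the stability of marriage, *Amer. Math. Monthly* 69 (1962), 9–15.
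7. F. Gut, T. Krill and F. Reich, *Ubiquity of oriented rays*, arXiv:2210.06952.
8. M. Hamann and K. Heuer, *An end degree for digraphs*, arXiv:2412.01514.
9. R. Halin, Über die Maximalzahl fremder unendlicher Wege in Graphen, *Math. Nachr.* 30 (1965), 63–85.
10. R. Halin, Die Maximalzahl fremder zweiseitig unendlicher Wege in Graphen, *Math. Nachr.* 44 (1970), 119–127.
11. G. Kreisel, The axiom of choice and the class of hyperarithmetic functions, *Indag. Math.* 24 (1962), 307–319.
12. G. E. Sacks, *Higher Recursion Theory*, Springer, 1990.
13. S. G. Simpson, *Subsystems of Second Order Arithmetic*, 2nd ed., Cambridge University Press, 2009.
14. J. Zuther, doctoral thesis, 1997, Theorem 2.17, as cited in [8].
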